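\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Sq}{Sq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The range of the real and complex Buchstaber invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of values taken by the complex and the real Buchstaber invariant of a simple polytope.
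The two invariants agree if one of them is at most two, and otherwise they satisfy no relation besides $3\le s\le s_\R$.
In particular, the real invariant can be arbitrarily large while the complex one equals three.
Their difference is also unbounded among the polytopes that support a small cover.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Buchstaber invariants}, which go back to~\cite{BP}, measure how much of the standard torus action on a moment-angle manifold is free.

Let $K$ be a simplicial complex with $m$ vertices.
Its moment-angle complex and real moment-angle complex are the polyhedral products
$$
    \cZ_K=(D^2,S^1)^K \quad\text{and}\quad \R\cZ_K=(D^1,S^0)^K,
$$
on which $T^m$ and $\Z_2^m$ act coordinatewise.
The \emph{complex Buchstaber invariant} $s(K)$ is the largest dimension of a subtorus of $T^m$ acting freely on $\cZ_K$.
The \emph{real Buchstaber invariant} $s_\R(K)$ is the largest rank of a subgroup of $\Z_2^m$ acting freely on $\R\cZ_K$.
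For a simple $n$-polytope $P$ with $m$ facets, $s(P)$ and $s_\R(P)$ are the invariants of the boundary complex of the dual polytope.
They satisfy
$$
    1\le s(P)\le s_\R(P)\le m-n.
$$
The polytope supports a quasitoric manifold exactly when $s(P)=m-n$, and a small cover exactly when $s_\R(P)=m-n$~\cite{DJ,BP}.

The real invariant can be found by a finite search, so one would like to know what it says about the complex one.
The two are equal when $s_\R\le3$, because a freely acting subgroup of rank at most three always lifts to a freely acting subtorus; see~\cite{Ero} and \cite[Section~2]{CJV}.
Ayzenberg~\cite{Ayz} showed by a computer search that they differ for a certain $3$-dimensional complex, which is not a sphere.
Choi, Jang and Vall\'ee~\cite{CJV} asked whether they agree for PL spheres, and more strongly whether freely acting subgroups of every rank lift.
They proved both statements for $m\le n+4$.
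Recently Choi and Jang~\cite[Theorem~1.1]{CJ} constructed a polytopal sphere that has a mod~$2$ characteristic map but no mod~$3$ characteristic map.
This disproves the toric lifting conjecture and gives a simple polytope with $s_\R-s\ge1$.

These theorems leave open how far apart the two invariants can be, and even whether a large value of $s_\R$ forces a large value of $s$.
In this paper, we answer both questions by finding all possible pairs of values.

\begin{theorem}\label{thm:main}
    Let $j$ and $k$ be positive integers.
    Then the following are equivalent.
    \begin{enumerate}
        \item\label{main1} There is a simple polytope $P$ with $s(P)=j$ and $s_\R(P)=k$;
        \item\label{main2} there is a simplicial complex $K$ with $s(K)=j$ and $s_\R(K)=k$; and
        \item\label{main3} either $j=k\le2$, or $3\le j\le k$.
    \end{enumerate}
\end{theorem}

The main case is $j=3$.
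For every $k\ge3$ we construct a polytopal sphere $K$ such that a subgroup of rank $k$ acts freely on $\R\cZ_K$, while no subgroup of $T^m$ isomorphic to $\Z_3^4$ acts freely on $\cZ_K$.
Thus the lifting theorem in rank three is the only lower bound for $s$ in terms of $s_\R$.

Our method resembles two ideas of Choi, Jang and Yoon~\cite{CJY}.
They study small covers whose characteristic map is a pullback from one fixed model, the boundary of a simplex, and they show that this property is decided by a test on the smallest pieces, namely pairs of adjacent facets.
We work on the Gale dual side.
The vertices of our sphere form many sheets over a fixed model, and any bounded family of non-faces is, on some sheet, pulled back from the model.
The model is then tested on the lines of a projective space over $\F_3$, each of which must carry the characteristic vectors $e_1,e_2,e_1+e_2$ of a triangle.
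The cohomological results of~\cite{CJY} enter only in Remark~\ref{rem:torsion}.
The use of the prime $3$ and of finite geometry to separate the two invariants is due to~\cite{CJ}.

In Section~\ref{sec:labelings}, we prove Theorem~\ref{thm:nolabeling}, the obstruction in finite geometry.
It has a consequence for the \emph{universal complex} $U_n$, whose faces are the linearly independent subsets of $\F_2^n$.
Let $r(U_n)$ be the least $r$ such that some map from $\F_2^n\setminus\{0\}$ to $\Z^r$ takes every independent set to a part of a basis.
Ayzenberg's theorem gives $r(U_n)\ge n+1$ for $n\ge4$; see~\cite{Sun,Shen} for further work on this number.

\begin{corollary}\label{cor:universal}
    If $k\ge3$ and $n\ge 2^k-k-1$, then $r(U_n)\ge n+k-3$.
    In particular, $r(U_n)-n$ tends to infinity.
\end{corollary}

In Section~\ref{sec:polytopes}, we transfer the obstruction to polytopes and prove Theorem~\ref{thm:main}.
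We also show that the toric lifting conjecture fails by an arbitrarily large margin.

\begin{corollary}\label{cor:smallcover}
    For every $g\ge1$, there is a simple polytope $P$ that supports a small cover and satisfies $s_\R(P)-s(P)\ge g$.
\end{corollary}

\section{Preliminaries}\label{sec:pre}

\subsection{Free maps and characteristic maps}
Let $K$ be a simplicial complex on a vertex set $W$ with $|W|=m$, and let $R$ be $\Z$ or a prime field $\F_p$.
We call a map $f\colon W\to R^d$ \emph{free} if $f(W\setminus\sigma)$ generates $R^d$ for every face $\sigma$ of $K$.
A map $\lambda\colon W\to R^r$ is \emph{characteristic} if it takes the vertices of every face to distinct members of a basis.

Let $s_p(K)$ be the largest $d$ for which there is a free map to $\F_p^d$.
This is the largest rank of a subgroup of $\Z_p^m\subset T^m$ acting freely on $\cZ_K$.
Let $r(K)$ and $r_p(K)$ be the least $r$ for which there is a characteristic map to $\Z^r$ and to $\F_p^r$, respectively.
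The following dictionary is standard; see \cite[Section~2]{Ayz}, \cite[Section~2]{CJV} and \cite[Section~5]{BVV}.

\begin{proposition}\label{prop:dictionary}
    The number $s(K)$ is the largest $d$ for which there is a free map to $\Z^d$, and $s_\R(K)=s_2(K)$.
    Moreover, $s(K)=m-r(K)$ and $s_p(K)=m-r_p(K)$.
\end{proposition}

A free map followed by a linear surjection is free, so free maps to $\F_p^d$ exist for all $d\le s_p(K)$.
A map $f\colon W\to\F_p^d$ is free if and only if
\begin{equation}\label{eq:support}
    \{w\in W\mid \xi(f(w))\ne0\}\ \text{ is a non-face of $K$ for every linear form }\xi\ne0.
\end{equation}

We also need some known elementary facts.

\begin{lemma}\label{lem:basic}
    Let $K$ and $L$ be simplicial complexes.
    \begin{enumerate}
        \item\label{basic1} $\min\{s_\R(K),3\}\le s(K)\le s_p(K)$ for every prime $p$.
        \item\label{basic2} If there is a nondegenerate simplicial map $K\to L$, then $r(K)\le r(L)$.
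        \item\label{basic3} If $L$ contains a cone over $K$, then $r(L)\ge r(K)+1$.
        \item\label{basic4} Suspension increases each of $s(K)$ and $s_\R(K)$ by exactly one.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The reduction mod~$p$ of a free map is free.
    A square $\{0,1\}$-matrix of size at most three has determinant at most $2$ in absolute value.
    Hence a free map to $\F_2^d$ with $d\le3$ remains free when its entries are read as integers.
    This proves~\eqref{basic1}.

    For~\eqref{basic2}, pull back a characteristic map.
    For~\eqref{basic3}, divide by the vector assigned to the apex; this also works over $\F_2$.
    Giving both suspension vertices the same new basis vector now shows that suspension increases $r$ and $r_2$ by exactly one.
    It increases $m$ by two, and~\eqref{basic4} follows.
\end{proof}

\begin{example}\label{ex:simplex}
    Suppose that a small cover over a simple $n$-polytope $P$ is a pullback from the simplex in the sense of~\cite{CJY}.
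    In a suitable basis, its characteristic vectors are then among $e_1,\dots,e_n$ and $e_1+\cdots+e_n$.
    Any $n$ of these form a basis of $\Z^n$, so $s(P)=s_\R(P)=m-n$.
\end{example}

\subsection{Polytopal spheres}
We use Gale duality in the following form.

\begin{theorem}\cite[Section~5.4]{Gru}\label{thm:gale}
    Let $(g_w)_{w\in W}$ be a finite family of vectors in $\R^D$, any $D$ of which are linearly independent.
    Assume that for every $y\ne0$ the set
    $$
        H_y=\{w\in W\mid \langle y,g_w\rangle>0\}
    $$
    has at least two elements.
    Then the subsets of $W$ that contain no $H_y$ form the boundary complex of a simplicial polytope of dimension $|W|-D-1$ with vertex set $W$.
\end{theorem}

The next lemma is the usual resolution of toric singularities, carried out at the prime $2$ only.
Truncations are used in a similar way in~\cite{BS}.

\begin{lemma}\label{lem:resolution}
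    Let $K$ be a subcomplex of the boundary of a simplicial $N$-polytope, and suppose that $r_2(K)\le N$.
    Then $K$ is a subcomplex of the boundary $L$ of a simplicial $N$-polytope with $r_2(L)=N$.
\end{lemma}

\begin{proof}
    Assign vectors of $\Z^N$ to the vertices of the given polytope so that their reductions form a characteristic map on $K$.
    Since every residue class mod~$2$ is Zariski dense, we may assume that every facet has nonzero determinant.

    If a facet has even determinant, then it has a nonempty face $C$ whose vectors sum to $2u$ for some $u\in\Z^N$.
    This face is not in $K$.
    If $C$ is a vertex, replace its vector by $u$.
    Otherwise, perform the stellar subdivision at $C$ and assign $u$ to the new vertex.
    The sphere stays polytopal and still contains $K$.
    Each facet containing $C$ is replaced by at most $N$ facets with half its determinant.
    Hence the sum of $(N+1)^{\operatorname{ord}_2(\det\sigma)}$ over the facets $\sigma$ decreases, and after finitely many steps all determinants are odd.
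\end{proof}

\section{Binary labelings of ternary projective spaces}\label{sec:labelings}

Let $X$ be a projective space over $\F_3$ of positive dimension.
A line of $X$ has $4$ points.
A plane has $13$ points and $13$ lines, with $4$ lines through each point.
The space $\PG(3,3)$ has $40$ points, and each of its lines lies in $4$ planes.
A \emph{cap} is a set with no three points on a line.
A cap in a plane has at most $4$ points, and a cap with $4$ points is disjoint from exactly $3$ lines of that plane.

Let $V$ be a finite-dimensional vector space over $\F_2$, and let $a\colon X\to V\setminus\{0\}$ be a map, whose values we call \emph{labels}.
We say that $x\in V^\ast$ \emph{vanishes} on a subset $Y\subset X$ if $x(a(\xi))=0$ for all $\xi\in Y$.
The labeling is \emph{admissible} if every $x\in V^\ast$ vanishes on some hyperplane of $X$.
The \emph{span} of $Y$ is the linear span of $a(Y)$, and its dimension is the \emph{rank} of $Y$.

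If a nonzero vector $v$ is not a label, then composing $a$ with $V\to V/\langle v\rangle$ gives another admissible labeling.
So an admissible labeling can always be replaced by a surjective one.

\begin{lemma}\label{lem:lines}
    Let $a$ be admissible.
    \begin{enumerate}
        \item\label{lines1} The restriction of $a$ to a subspace of dimension $d\ge1$ is admissible, and this subspace has rank at least $d+1$.
        \item\label{lines2} Every line contains three points whose labels sum to zero.
        \item\label{lines3} For every $v$, the set $C_v=a^{-1}(v)$ is a cap.
    \end{enumerate}
\end{lemma}

\begin{proof}
    A hyperplane of $X$ contains a hyperplane of any subspace, so restrictions are admissible.
    The hyperplanes chosen for a basis of the dual of the span have no common point, since labels are nonzero.
    This proves~\eqref{lines1}.

    No functional takes the value $1$ on all four labels of a line.
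    Hence an odd number of these labels sum to zero, and that number must be three.
    These three labels are distinct, and any three points of the line include two of the points carrying them.
    Thus~\eqref{lines2} and~\eqref{lines3} hold.
\end{proof}

In particular, a line of rank two carries all three nonzero vectors of its span, and exactly one of them occurs twice.
We next study planes.

\begin{lemma}\label{lem:rank4}
    An admissibly labeled plane of rank four carries at most $10$ distinct labels.
\end{lemma}

\begin{proof}
    We may assume that $\dim V=4$.
    There are $15$ nonzero functionals and only $13$ lines.
    So two of them vanish on the same line $L_0$, which then has rank two.
    Write $L_0=\{p,q,u,u'\}$ with $a(u)=a(u')=a(p)+a(q)$.

    There are four functionals $x$ with $x(a(p))=0$ and $x(a(q))=1$.
    Each vanishes on a line, and this line can meet $L_0$ only in $p$.
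    Only three lines other than $L_0$ pass through $p$, so one of them, say $L_1$, has rank two.
    In the same way, a line $L_2\ne L_0$ through $q$ has rank two.

    Each of the distinct lines $L_0,L_1,L_2$ contains a pair of points with equal labels.
    Regard these three pairs as the edges of a graph on the $13$ points.
    They do not form a triangle, because $L_1$ contains neither $u$ nor $u'$.
    The graph therefore has $10$ components, and $a$ is constant on each.
\end{proof}

\begin{lemma}\label{lem:rank3}
    In an admissibly labeled plane of rank three, at most one $2$-dimensional subspace of $V$ is the span of two different lines.
\end{lemma}

\begin{proof}
    We may assume that $\dim V=3$.
    Then every $2$-dimensional subspace of $V$ is the span of a line.
    Suppose that each of two such subspaces $Y_1\ne Y_2$ is the span of two lines.
    Let $v$ be the nonzero vector of $Y_1\cap Y_2$, and let $Y_3$ be the third $2$-dimensional subspace containing $v$.
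    The four other subspaces give four lines disjoint from the cap $C_v$.
    Hence $|C_v|\le3$.

    Choose five lines: two with span $Y_1$, two with span $Y_2$, and one with span $Y_3$.
    Any two of them with different spans meet in a point of $C_v$.
    At most three of the five contain two points of $C_v$.
    Call the others, which contain exactly one point of $C_v$, \emph{tangents}.

    If two tangents have different spans, then they contain the same point of $C_v$.
    Each of the five lines differs in span from one of these two, and so passes through that point.
    This is impossible, since a point lies on only four lines.
    Hence all tangents have the same span, and there are exactly two of them.
    The other three lines pass through the point of $C_v$ on the first tangent, and each contains a further point of $C_v$.
    This contradicts $|C_v|\le3$.
\end{proof}

The following lemma will be needed in Section~\ref{sec:polytopes}.

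\begin{lemma}\label{lem:avoid}
    Let $\nu$ be a point of a plane $\Pi$ over $\F_3$, and let $a\colon\Pi\setminus\{\nu\}\to V\setminus\{0\}$ be any map.
    Then some $x\in V^\ast$ vanishes on none of the lines that avoid $\nu$.
\end{lemma}

\begin{proof}
    Suppose that every $x$ vanishes on a line $L_x$ avoiding $\nu$.
    After passing to quotients of $V$, we may assume that $a$ is surjective, so that $\dim V\le3$.
    The lines belonging to a basis of $V^\ast$ have no common point.
    Hence $\dim V=3$, the seven lines $L_x$ with $x\ne0$ are distinct, and three of them can be concurrent only if their functionals sum to zero.

    Nine lines avoid $\nu$, so two of these are unused.
    Let $p$ be their common point.
    The line through $\nu$ and $p$ has two further points, and each of them lies on three of the lines $L_x$.
    This gives two disjoint triples of nonzero vectors with sum zero in $V^\ast\cong\F_2^3$, which is impossible.
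\end{proof}

We come to the obstruction.
The case $\dim V=4$ of its proof shows that no map from $\F_2^4$ to $\F_3^4$ takes bases to bases.
Over $\Z$ this is Ayzenberg's theorem~\cite{Ayz}, and we claim no novelty for that case.
The point is that the obstruction persists however large $V$ is.

\begin{theorem}\label{thm:nolabeling}
    The space $\PG(3,3)$ has no admissible labeling, for any $V$.
\end{theorem}

\begin{proof}
    Suppose that $a$ is admissible and surjective.
    Then $2^{\dim V}-1\le40$, so $\dim V$ is $4$ or $5$ by Lemma~\ref{lem:lines}\eqref{lines1}.

    \smallskip
    \noindent\emph{Case 1: $\dim V=4$.}
    For each nonzero $x\in V^\ast$, choose a plane $\pi_x$ on which $x$ vanishes.
    Its span is $\ker x$.
    The planes belonging to a basis of $V^\ast$ have no common point.
    Hence independent functionals give independent points of the dual projective space.
    Call a triple $\{x,y,x+y\}$ of nonzero functionals \emph{good} if its three planes contain a common line, and \emph{bad} otherwise.

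    If $\{x,y,x+y\}$ is bad, then $\pi_x\cap\pi_y$ and $\pi_x\cap\pi_{x+y}$ are different lines of $\pi_x$, both with span $\ker x\cap\ker y$.
    By Lemma~\ref{lem:rank3}, each $x$ lies in at most one bad triple.
    So there are at most five bad triples.

    Every $3$-dimensional subspace $Z\subset V^\ast$ contains a bad triple, since the Fano matroid is not representable over $\F_3$.
    There are $15$ such subspaces, and each triple lies in three of them.
    Therefore each $Z$ contains exactly one bad triple.

    Fix a bad triple $T$, and let $\xi$ be the unique common point of its three planes.
    Let $Z\supset T$ be $3$-dimensional.
    Choose distinct $z_1,z_2,z_3\in Z\setminus(T\cup\{0\})$, and let $\xi'$ be the common point of their planes.
    Then $T=\{z_1+z_2,z_1+z_3,z_2+z_3\}$.
    The triples $\{z_i,z_l,z_i+z_l\}$ are good, so the planes of $T$ contain $\xi'$, and $\xi'=\xi$.
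    The triple $\{z_1,z_2+z_3,z_1+z_2+z_3\}$ is good as well.
    Hence $\xi\in\pi_z$ for every nonzero $z\in Z$.
    The three subspaces $Z\supset T$ cover $V^\ast$, so $a(\xi)=0$, a contradiction.

    \smallskip
    \noindent\emph{Case 2: $\dim V=5$.}
    We first show that $|C_v|\le4$ for every $v\ne0$.
    Each of the $16$ functionals with $x(v)=1$ vanishes on a plane disjoint from $C_v$.
    A plane has rank at least three, so at most two of these functionals vanish on it.
    Thus at least eight planes are disjoint from $C_v$.

    A cap with five points is not contained in a plane.
    In suitable coordinates, it consists of the four coordinate points together with $(1,1,1,0)$ or $(1,1,1,1)$.
    Exactly eight planes avoid the coordinate points, namely $X_1\pm X_2\pm X_3\pm X_4=0$, and at least one of these contains the fifth point.
    Hence $|C_v|\le4$.

    Define the \emph{excess} of a plane $\pi$ by
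    $$
        e(\pi)=13-|a(\pi)|=\sum_{v\ne0}\max\{|\pi\cap C_v|-1,\,0\}.
    $$
    We sum this over all planes, using that two points lie in exactly four planes.
    A cap with $1$, $2$ or $3$ points contributes $0$, $4$ or $11$, respectively.
    A cap with $4$ points contributes $3+6\cdot3=21$ if it lies in a plane, and $4\cdot2+6\cdot2=20$ otherwise.
    In every case, $C_v$ contributes at most $7(|C_v|-1)$.
    All $31$ sets $C_v$ are nonempty, so
    $$
        \sum_\pi e(\pi)\le7\,(40-31)=63.
    $$

    Let $R_3$ and $R_4$ be the numbers of planes of rank three and four.
    A plane of rank three has excess at least $6$, and a plane of rank four has excess at least $3$ by Lemma~\ref{lem:rank4}.
    Exactly three nonzero functionals vanish on a plane of rank three, exactly one on a plane of rank four, and none on a plane of rank five.
    Consequently,
    $$
        6R_3+3R_4\le63\quad\text{and}\quad 3R_3+R_4\ge31.
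    $$
    The only solution in nonnegative integers is $R_3=10$ and $R_4=1$, and the second inequality is then an equality.
    So the $31$ nonzero functionals are partitioned into ten triples with sum zero and one further functional.
    The sum of all elements of $V^\ast$ is zero, so this last functional is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
    Let $V=\F_2^k$, and let $K$ be the complex on $V^\ast\setminus\{0\}$ whose faces are the complements of the spanning sets.
    The inclusion into $V^\ast$ is a free map.
    Hence $r_2(K)\le n_0:=2^k-k-1$, which means that there is a nondegenerate simplicial map $K\to U_{n_0}$.

    Suppose that $f$ is a free map from $K$ to $\F_3^4$.
    We regard the nonzero linear forms $\xi$ on $\F_3^4$, up to sign, as the points of $\PG(3,3)$.
    By~\eqref{eq:support}, the set of $x$ with $\xi(f(x))=0$ does not span $V^\ast$, so all these $x$ annihilate some nonzero $a(\xi)\in V$.
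    Then each $x\ne0$ vanishes on $\{\xi\mid \xi(f(x))=0\}$, which contains a plane.
    This contradicts Theorem~\ref{thm:nolabeling}.

    Thus $s(K)\le s_3(K)\le3$, and $r(U_{n_0})\ge r(K)\ge n_0+k-3$ by Lemma~\ref{lem:basic}\eqref{basic2}.
    Since $U_{n+1}$ contains a cone over $U_n$, Lemma~\ref{lem:basic}\eqref{basic3} gives the claim for all $n\ge n_0$.
\end{proof}

\section{Polytopes with prescribed invariants}\label{sec:polytopes}

Fix $k\ge3$, and put $V=\F_2^k$ and $D=2^k-1$.
For $x\in V^\ast$, let $A_x=\{v\in V\mid x(v)=1\}$.
Let $\cF$ be the family of all sets $\sigma$ that are contained in some $A_x$.
Equivalently, $\cF$ consists of the subsets of $V$ in which no odd number of elements sum to zero.
For $v\ne0$, put
$$
    N_v^+=\{\sigma\in\cF\mid v\in\sigma\}\quad\text{and}\quad N_v^-=\{\sigma\in\cF\mid v\notin\sigma\}.
$$
Each of these sets has at least two elements.

Our model is the simplicial complex $M_k$ with vertex set $\cF$ whose non-faces are the sets containing some $N_v^+$ or $N_v^-$.
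The sets $N_v^+$ will provide the free action of $\Z_2^k$.
The sets $N_v^-$ must be included because the open half-spaces in Theorem~\ref{thm:gale} come in opposite pairs.

\begin{lemma}\label{lem:signed}
    Suppose that $s_p(M_k)\ge d\ge2$.
    Then one can give every point $\xi$ of $\PG(d-1,p)$ a label $a(\xi)\in V\setminus\{0\}$ and a sign with the following property.
    For each $\sigma\in\cF$ there is a hyperplane $\pi_\sigma$ whose positive points have labels outside $\sigma$ and whose negative points have labels in $\sigma$.
\end{lemma}

\begin{proof}
    Let $f\colon\cF\to\F_p^d$ be free, and regard $\PG(d-1,p)$ as the space of nonzero linear forms up to scalars.
    By~\eqref{eq:support}, each $\xi\circ f$ is nonzero on all of some set $N_v^\varepsilon$.
    Give $\xi$ the label $v$ and the sign $\varepsilon$.
    Let $\pi_\sigma$ be a hyperplane contained in $\{\xi\mid\xi(f(\sigma))=0\}$.
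    If $\xi\in\pi_\sigma$ has label $v$ and sign $\varepsilon$, then $\sigma\notin N_v^\varepsilon$, as required.
\end{proof}

\begin{proposition}\label{prop:model}
    One has $s_3(M_k)\le3$ and $s_2(M_k)\le k$.
\end{proposition}

\begin{proof}
    Suppose that $s_3(M_k)\ge4$, and apply Lemma~\ref{lem:signed} to $\PG(3,3)$.
    Fix $x_0\in V^\ast$, and put $\Pi=\pi_{A_{x_0}}$.
    We claim that $\Pi$ has no negative point.

    Given $x\in V^\ast$, let $\tau=A_x\setminus A_{x_0}$, and choose a line $L\subset\Pi\cap\pi_\tau$.
    A negative point of $L$ would have its label in both $A_{x_0}$ and $\tau$, which are disjoint.
    So all points of $L$ are positive.
    Their labels lie outside $A_{x_0}\cup\tau$, and hence outside $A_x$.
    Thus every $x$ vanishes on a line of $\Pi$ without negative points, and the claim follows from Lemma~\ref{lem:avoid}.

    By the claim, $x_0$ vanishes on $\Pi$.
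    As $x_0$ was arbitrary, the labeling $a$ is admissible, contrary to Theorem~\ref{thm:nolabeling}.

    Suppose next that $s_2(M_k)\ge k+1$, and apply Lemma~\ref{lem:signed} to $\PG(k,2)$, which we identify with $\F_2^{k+1}\setminus\{0\}$.
    Call two points \emph{opposite} if they have the same label and different signs.
    We claim that every line either contains two opposite points or consists of three positive points whose labels sum to zero.
    Otherwise, the labels of its positive points form a set $\sigma\in\cF$ that contains no label of a negative point of the line.
    Then the line is disjoint from the hyperplane $\pi_\sigma$, which is impossible.

    If all points were positive, then $a$ would extend to an injective linear map $\F_2^{k+1}\to V$.
    So there is a negative point $\nu$, with label $v$, say.
    The hyperplane $H=\pi_\emptyset$ has only positive points, so $a$ is additive and injective on $H$.
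    Hence there are $2^k-2\ge6$ points $\eta\in H$ with $a(\eta)\ne v$.
    For each of them, the line $\{\nu,\eta,\nu+\eta\}$ contains two opposite points.
    Thus $\nu+\eta$ is either positive with label $v$, or negative with label $a(\eta)$.

    Choose $\eta\ne\eta'$ for which the same alternative holds, and consider the line $\{\nu+\eta,\nu+\eta',\eta+\eta'\}$.
    In the first alternative, its points are positive and their labels sum to $a(\eta+\eta')\ne0$.
    In the second, it has negative points and three distinct labels.
    Both contradict the claim.
\end{proof}

We now construct a polytopal sphere whose non-faces are controlled by those of the model.
Put $\ell=40D^3$ and $[\ell]=\{1,\dots,\ell\}$.

\begin{proposition}\label{prop:sphere}
    There is a polytopal sphere $K_k$ with vertex set $\cF\times[\ell]$ that has the following properties.
    \begin{enumerate}
        \item\label{sphere1} For every $v\ne0$, the set $N_v^+\times[\ell]$ is a non-face.
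        \item\label{sphere2} For any collection of at most $40D$ non-faces, there is $t\in[\ell]$ such that each of them contains a set of the form $N_v^\varepsilon\times\{t\}$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Enumerate the nonzero vectors of $V$ as $v_1,\dots,v_D$, and put $B=2D$.
    For $(\sigma,t)\in\cF\times[\ell]$, choose a vector $g_{\sigma,t}\in\R^D$ whose $i$th coordinate is positive if $v_i\in\sigma$, is negative if $v_i\notin\sigma$, and has absolute value strictly between $B^{ti}$ and $2B^{ti}$.
    These conditions are open, so we may assume that any $D$ of the vectors are linearly independent.

    Let $y\in\R^D$ be nonzero.
    Call $t$ \emph{regular} for $y$ if there is an index $i$ with
    $$
        |y_i|B^{ti}>2\sum_{h\ne i}|y_h|B^{th}.
    $$
    In that case, the sign of $\langle y,g_{\sigma,t}\rangle$ is the sign of its $i$th term for every $\sigma$.
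    Writing $\varepsilon$ for the sign of $y_i$, we obtain
    \begin{equation}\label{eq:sheet}
        H_y\cap(\cF\times\{t\})=N_{v_i}^\varepsilon\times\{t\}.
    \end{equation}

    Suppose that $t$ is not regular, and choose $i$ so that $|y_i|B^{ti}$ is largest.
    Then there is $h\ne i$ with $y_h\ne0$ and
    $$
        1\le\frac{|y_i|B^{ti}}{|y_h|B^{th}}<B.
    $$
    For fixed $i$ and $h$, this ratio changes by a factor of at least $B$ when $t$ changes, so the inequalities hold for at most one $t$.
    Hence fewer than $D^2$ values of $t$ fail to be regular for $y$.

    In particular, every $H_y$ has at least two elements by~\eqref{eq:sheet}.
    Theorem~\ref{thm:gale} gives a polytopal sphere $K_k$ whose non-faces are the sets containing some $H_y$.
    Taking for $y$ the coordinate vectors proves~\eqref{sphere1}.
    Given at most $40D$ nonzero vectors $y$, fewer than $40D^3=\ell$ values of $t$ fail to be regular for one of them.
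    Any other value of $t$ proves~\eqref{sphere2}, by~\eqref{eq:sheet}.
\end{proof}

Combining the two propositions gives the main case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:three}
    For every $k\ge3$, the polytopal sphere $K_k$ satisfies
    $$
        s(K_k)=s_3(K_k)=3\quad\text{and}\quad s_\R(K_k)=k.
    $$
\end{theorem}

\begin{proof}
    For each $\sigma\in\cF$, choose $x_\sigma\in V^\ast$ with $\sigma\subset A_{x_\sigma}$, and define $f(\sigma,t)=x_\sigma$.
    A nonzero linear form on $V^\ast$ is evaluation at some $v\ne0$, and its composite with $f$ is nonzero on $N_v^+\times[\ell]$.
    By Proposition~\ref{prop:sphere}\eqref{sphere1} and~\eqref{eq:support}, $f$ is free.
    Hence $s_\R(K_k)\ge k$.

    Now suppose that $f$ is a free map from $K_k$ to $\F_p^d$, where $(p,d)$ is $(3,4)$ or $(2,k+1)$.
    Up to scalars there are $40$ or $2D+1$ nonzero linear forms, so~\eqref{eq:support} provides at most $40D$ non-faces.
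    Choose $t$ for them as in Proposition~\ref{prop:sphere}\eqref{sphere2}.
    Then $\sigma\mapsto f(\sigma,t)$ satisfies~\eqref{eq:support} for the model $M_k$, which contradicts Proposition~\ref{prop:model}.
    Therefore $s_3(K_k)\le3$ and $s_\R(K_k)=k$.
    Finally, $3\le s(K_k)\le s_3(K_k)$ by Lemma~\ref{lem:basic}\eqref{basic1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The implication \eqref{main1}$\Rightarrow$\eqref{main2} holds by definition, and \eqref{main2}$\Rightarrow$\eqref{main3} follows from Lemma~\ref{lem:basic}\eqref{basic1}.
    Assume~\eqref{main3}.
    The interval and the square realize the pairs $(1,1)$ and $(2,2)$.
    If $3\le j\le k$, suspend the sphere $K_{k-j+3}$ exactly $j-3$ times.
    The result is polytopal, and it has $s=j$ and $s_\R=k$ by Theorem~\ref{thm:three} and Lemma~\ref{lem:basic}\eqref{basic4}.
    The dual simple polytope gives~\eqref{main1}.
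\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smallcover}]
    Let $k=g+3$, let $m$ be the number of vertices of $K_k$, and put $N=m-k$.
    By Theorem~\ref{thm:three}, we have $r_2(K_k)=N$ and $r(K_k)=N+g$.
    The sphere $K_k$ bounds a polytope of dimension $m-2^k\le N$.
    An iterated suspension of $K_k$ is therefore the boundary of a simplicial $N$-polytope.
    By Lemma~\ref{lem:resolution}, $K_k$ is contained in the boundary $L$ of a simplicial $N$-polytope with $r_2(L)=N$.
    The dual simple polytope $P$ supports a small cover, and
    $$
        s_\R(P)-s(P)=r(L)-r_2(L)\ge r(K_k)-N=g
    $$
    by Lemma~\ref{lem:basic}\eqref{basic2}.
\end{proof}

\begin{remark}\label{rem:torsion}
    By Example~\ref{ex:simplex}, no small cover $M$ over a polytope of Corollary~\ref{cor:smallcover} is a pullback from the simplex.
    By \cite[Theorem~1.1]{CJY}, it follows that $H^3(M;\Z)$ has torsion and that $\Sq^1$ is nonzero on $H^2(M;\Z_2)$ for every such $M$.
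\end{remark}

\begin{example}
    The sphere $K_4$ has $s=3$ and $s_\R=4$.
    So a subgroup of rank four acts freely on $\R\cZ_{K_4}$ and is not induced by a freely acting subtorus.
    This shows that the bound three in the lifting theorem of \cite[Section~2]{CJV} is sharp even for polytopal spheres.
    Here $m-n=16$, while \cite{CJV} excludes such an example for $m-n\le4$.
    We do not know the least possible value of $m-n$.
\end{example}

\end{document}
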